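\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thr}{Theorem}
\newtheorem{lem}{Main Lemma}
\newtheorem{prp}{Proposition}
\newcommand\trm[1]{{\bf\em #1}}
\newcommand\prf{\paragraph{Proof.}}
\newcommand\qed{\hfill\ensuremath{\blacksquare}}
\newcommand\K{{\mathbf K}}
\newcommand\I{{\mathbf I}}
\newcommand\M{{\mathbf M}}
\newcommand\ch{{\mathcal H}}

\title{A Greedy Proof of the Occam Bound.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}\noindent
Epstein and Levin showed that every nonempty finite set $D$ of strings has a
member of complexity at most $n+O(\log n)$, where $n=-\log\M(D)+\I(D:\ch)$.
Here $\M(D)$ is the universal probability of the members of $D$, and
$\I(D:\ch)$ is the information shared by $D$ and the halting sequence.
We derive this from one greedy rule, one exchange of sums, and the coding
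theorem. The proof needs no stochasticity, randomness tests, left-total
machines, or games.
\end{abstract}

\section{Introduction.}

An observer who must identify an unknown string rarely learns enough to single
it out. The data leave a set $D$ of candidates, and choosing among them takes
some further principle. Occam's Razor offers one: prefer the candidate $x$ of
least Kolmogorov complexity $\K(x)$. Solomonoff's theory \cite{S} offers
another: weigh the candidates by the universal prior $\M$, which gives $x$
probability about $2^{-\K(x)}$.

The two principles rank single candidates alike. But $\M(D)$ is a sum, and many
complex members might together far outweigh the simplest one. They do so when
$D$ consists of the incompressible strings of a given length. Listing those
strings, however, takes knowledge of the halting sequence $\ch$. Epstein and
Levin \cite{EL,L16} proved that such knowledge accounts for every example: up to
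a logarithmic term, $\min_{x\in D}\K(x)$ exceeds $-\log\M(D)$ by at most
$\I(D:\ch)$.

\paragraph{The present paper} gives a short proof of this theorem, in the full
form stated in \cite{L16}. Give each finite set $X$ the weight $2^{-\K(X)}$.
Build a list of strings by adding any string that hits previously unhit sets of
total weight over $2^{-k}$. The list has fewer than $2^k$ entries, so every set
it hits has a simple member. By averaging, the sets it misses that have large
$\M(X)$ have small total weight. Since $\ch$ can recognize the missed sets, it
can compress them. This is the whole argument.

\vspace{1pc}
The earlier proofs known to us have two stages. The first shows that a set with
small $\I(D:\ch)$ is \emph{stochastic}, that is, typical for a simple computable
distribution $Q$ on sets. The second builds a list that hits $Q$-almost all sets
of large $\M$, responding to the approximations of $\M$ as they grow. Levin
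\cite{L16} uses a left-total machine for the first stage and a sequence of
exponential tests for the second. Muchnik, Shen and Vyugin \cite{MSV} treat the
second stage as a game, won by a randomized strategy. Epstein \cite{E19,E22}
replaces the left-total machine with the digits of Chaitin's $\Omega$ and keeps
the exponential tests. Our list is built without looking at $\M(X)$ and needs no
computable $Q$. So the first stage disappears and the second becomes a count.
The intermediate bound in terms of stochasticity, which has finer lower-order
terms, is neither used nor reproved here.

The plan of enumerating a short hitting list and compressing what it misses is
taken from those works, as is the use of averaging over $\M$. Levin attributes
the idea behind the theorem to Epstein \cite{EB}. Its predecessor is Theorem~2
of Vereshchagin and Vit\'anyi \cite{VV}, proved by online set covering. The
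greedy rule for covering, and its analysis against a fractional cover, are
classical \cite{J,Lo}. Our contribution is to apply that rule directly to the
weights $2^{-\K(X)}$.

\section{Conventions and Tools.}

The letters $x,y$ range over binary strings, and $j,k$ over positive integers.
The letters $D,X$ range over nonempty finite sets of strings, encoded as sorted
lists. Logarithms are binary, and $\|r\|=\lceil\,|\log r|\,\rceil$ for real
$r>0$. The bracket $[A]$ is $1$ if $A$ is true and $0$ if not. As in \cite{L16},
${\prec}f$, ${\succ}f$, ${\asymp}f$ mean ${\le}f$, ${\ge}f$, ${=}f$ up to an
additive $O(1)$, while ${\lesssim}f$, ${\sim}f$ mean ${\le}f$, ${=}f$ up to an
additive $O(\log(|f|+2))$. No implied constant depends on $D,X,x,j,k$.

$\K(a)$ is the prefix \trm{complexity} of a finite object $a$, and $\K(a|\ch)$ is
its complexity with the halting sequence $\ch$ as an oracle. This oracle decides
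every enumerable set. \trm{Information} is defined by
\[
 \I(a:b)=\K(a)+\K(b)-\K(a,b),\qquad \I(a:\ch)=\K(a)-\K(a|\ch).
\]
The \trm{weight} of $a$ is $w(a)=2^{-\K(a)}$. The \trm{universal probability} of
$D$ is $\M(D)=\sum_{x\in D}w(x)$. Thus $w(D)$ weighs $D$ as a single object,
whereas $\M(D)$ adds up the weights of its members.

A function $f\ge0$ is \trm{lower-enumerable} if it is the limit of a computable
nondecreasing sequence of rational-valued functions starting from $0$. We use
only the following standard fact \cite{L74,C}; see also \cite[Section~4.3]{LV}.

\paragraph{Coding theorem.} {\em The function $w$ is lower-enumerable, and
$\sum_aw(a)\le1$. Every lower-enumerable $f\ge0$ with $\sum_af(a)<\infty$
satisfies $f(a)=O(w(a))$. The same statements hold with the oracle $\ch$, with
$2^{-\K(a|\ch)}$ in place of $w(a)$.}

\vspace{1pc}\noindent
In particular, $\I(a:\ch)\succ0$. Also, defining $\M$ as the output distribution
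of a universal prefix machine, as \cite{L16} does, changes it only by a bounded
factor. This affects none of the relations in Theorem~\ref{T}.

\section{The Results.}

We first dispose of a routine estimate. It is needed only for the last relation
of the theorem, and it spells out the corresponding step of \cite{L16}.

\begin{prp}\label{P}
Let $i=\|\M(D)\|$. Then $\;i-2\log i\prec\min_{x\in D}\I(D:x)\prec i$.
\end{prp}

\prf As $\M(D)<1$, we have $i\ge1$ and $2^{-i}\le\M(D)<2^{1-i}$. By definition,
$w(D,x)=w(D)\,w(x)\,2^{\I(D:x)}$. The coding theorem for
$X\mapsto\sum_xw(X,x)$ therefore gives $\sum_{x\in D}w(x)\,2^{\I(D:x)}=O(1)$.
Since $\sum_{x\in D}w(x)\ge2^{-i}$, the upper bound follows.

For the lower bound, approximate $w$ from below on the members of $X$, stopping
if their total is about to exceed $2^{1-j}$. Call the limit $w_{X,j}$, and let it
be $0$ outside $X$. The function $w(X)\sum_j2^jj^{-2}w_{X,j}(x)$ of the pair
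$(X,x)$ is lower-enumerable with sum at most $2\sum_jj^{-2}$, so it is
$O(w(X,x))$. For $X=D$ and $j=i$ no stop occurs. Hence
$w(D)\,w(x)\,2^ii^{-2}=O(w(D,x))$ for all $x\in D$, that is,
$\I(D:x)\succ i-2\log i$.\qed

\vspace{1pc}
Now we build the hitting list.

\begin{lem}\label{L}
There is an algorithm that, given $k$, enumerates a set $L_k$ of fewer than
$2^k$ strings such that
\[
 \sum_{X:\,X\cap L_k=\emptyset}w(X)\,\M(X)\le2^{-k}.
\]
\end{lem}

\paragraph{Informal proof outline:} The sets are targets, of total weight at
most $1$. We list a string whenever it hits fresh targets of weight over
$2^{-k}$. In the end no string does, so a random string does not do so on
average. A string drawn from $\M$ hits $X$ with probability $\M(X)$.

\paragraph{Formal proof:} Start with $L=\emptyset$. The \trm{load} of $x$ is the
total weight of the sets $X$ that contain $x$ and are disjoint from $L$. Given
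the current finite $L$, loads are lower-enumerable. So a parallel search finds a
string of load over $2^{-k}$ if there is one. Add the string found to $L$, and
search again with the new $L$.

The sets disjoint from $L$ initially have total weight at most $1$, and each
addition lowers this total by more than $2^{-k}$. So there are fewer than $2^k$
additions. Let $L_k$ be the final $L$. The last search runs forever, so all
final loads are at most $2^{-k}$. Exchanging the sums,
\[
 \sum_{X:\,X\cap L_k=\emptyset}w(X)\,\M(X)
 =\sum_xw(x)\,\mathrm{load}(x)\le2^{-k}.\tag*{$\blacksquare$}
\]

\begin{thr}[Epstein, Levin]\label{T}
For every nonempty finite set $D$ of strings,
\[
 \min_{x\in D}\K(x)\asymp\Bigl\|\max_{x\in D}\M(\{x\})\Bigr\|
 \lesssim\|\M(D)\|+\I(D:\ch)\sim\min_{x\in D}\I(D:x)+\I(D:\ch).
\]
\end{thr}

\prf The first relation holds because $\M(\{x\})=2^{-\K(x)}$. The last follows
from Proposition~\ref{P} and $\I(D:\ch)\succ0$. For the middle one, put
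$n=\max\{1,\,\|\M(D)\|+\I(D:\ch)\}$; taking the maximum adds only $O(1)$. Define
\[
 f(x)=\sum_k\,[x\in L_k]\,\frac{2^{-k}}{k^2},\qquad
 g(X)=w(X)\,\M(X)\sum_k\,[X\cap L_k=\emptyset]\,\frac{2^k}{k^2}.
\]
By the Main Lemma, both $\sum_xf(x)$ and $\sum_Xg(X)$ are at most
$\sum_kk^{-2}$. The function $f$ is lower-enumerable. The function $g$ is
lower-enumerable with the oracle $\ch$, which decides the enumerable relation
$X\cap L_k\ne\emptyset$. By the coding theorem, $f(x)=O(2^{-\K(x)})$ and
$g(D)=O(2^{-\K(D|\ch)})$. Keep a single term of each sum and take logarithms:
\begin{align}
 x\in L_k&\quad\Longrightarrow\quad\K(x)\prec k+2\log k,\label{hit}\\
 D\cap L_k=\emptyset&\quad\Longrightarrow\quad
 k-2\log k\prec\K(D)-\K(D|\ch)-\log\M(D)\le n.\label{miss}
\end{align}
Take $k=n+\lceil2\log n\rceil+c$, with $c$ a positive integer. Then
$k\le(c+3)n$, so $k-2\log k\ge n+c-2\log(c+3)$. For a large enough constant $c$,
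the conclusion of \eqref{miss} fails. Thus $D$ contains some $x\in L_k$, and
\eqref{hit} gives $\K(x)\prec n+4\log n$.\qed

\paragraph{Remark.} The exchange of sums works for any weights on strings with
total at most $1$, and $g$ is allowed to use $\ch$ anyway. So, with the same
lists $L_k$, we may replace $\M(X)$ by $\M^\ch(X)=\sum_{x\in X}2^{-\K(x|\ch)}$ in
the Main Lemma and in the proof of the middle relation. This gives the stronger
bound
\[
 \min_{x\in D}\K(x)\lesssim\|\M^\ch(D)\|+\I(D:\ch).
\]
For $D=\{x\}$ its right side is $\K(x)\pm O(1)$, whereas the bound of
Theorem~\ref{T} exceeds $\K(x)$ by about $\I(x:\ch)$.

\end{document}
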